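\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DIST}{\mathrm{DIST}}
\newcommand{\RES}{\mathrm{RES}}
\newcommand{\algbox}[1]{\medskip\noindent\fbox{\begin{minipage}{0.97\linewidth}#1\end{minipage}}\medskip}

\begin{document}

\title{Optimal error tolerances and total complexity of inexact Douglas-Rachford splitting methods for solving monotone inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine how accurately the resolvents of a splitting method have to be computed. Under the $\varepsilon$-enlargement error criterion, and for every list of tolerances, we find within a factor of three the smallest pointwise residual that any deterministic or randomized method can guarantee. It is attained by an anchored Douglas-Rachford method. Under Rockafellar's criterion, which bounds only the distance to the exact resolvent, a deterministic multilevel method attains the same value up to a subpolynomial factor. In particular, the optimal $\OO(1/N)$ rate does not require summable errors: most of the $N$ resolvents may have errors of order about $N^{-1/2}$, and this exponent is sharp. If an evaluation with error $e$ costs $e^{-\alpha}$, the optimal total work for residual $\rho$ is $\rho^{-\max\{\alpha,\,1+\alpha/2\}+o(1)}$, whereas earlier deterministic error bounds give $\rho^{-1-\alpha}$.
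\end{abstract}

\section{Introduction}

Let $A$ and $B$ be maximal monotone operators on a real Hilbert space $\HH$. This paper concerns the \emph{monotone inclusion problem}
\begin{align}\label{eq:mip}
0\in A(z)+B(z)
\end{align}
when the resolvent of $A$ is available but that of $B$ must be approximated by an inner solver. This is the setting of Eckstein and Yao \cite{EY} and of Marques Alves and Geremia \cite{AG}. The theory of inexact methods offers many conditions on the inner errors that are sufficient for a given rate. We ask how much accuracy is necessary, and how small the total work of the inner solver can be made. The answers are summarized in Subsection \ref{sub:main}.

\subsection{The Douglas-Rachford splitting (DRS) method}

Fix $\gamma>0$ and write $J_{\gamma B}=(I+\gamma B)^{-1}$. The DRS method \cite{LM} is the iteration $z_k=z_{k-1}-F(z_{k-1})$, where
\begin{align}\label{eq:F}
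F(z):=J_{\gamma B}(z)-J_{\gamma A}\big(2J_{\gamma B}(z)-z\big).
\end{align}
The map $J_{\gamma B}$ sends the zeros of $F$ onto the solutions of \eqref{eq:mip} \cite{EB}. The two resolvents in \eqref{eq:F} produce $b\in B(x)$ and $a\in A(y)$ with $F(z)=x-y=\gamma(a+b)$. Hence $\norm{F(z)}\le\rho$ is the pointwise termination criterion of \cite{AG}, with no enlargement. We call $\norm{F(z)}$ the \emph{residual} of $z$. With exact resolvents, anchored (Halpern) methods make it $\OO(1/N)$ in $N$ steps, which is optimal \cite{Kim,Lieder,PR}.

\subsection{Two error criteria for the resolvent}

A \emph{call} at $z$ with \emph{tolerance} $e>0$ is one run of the inner solver. Under the \emph{enlargement criterion}, it returns $(x,b,\varepsilon)$ with $\varepsilon\ge0$ and
\begin{align}\label{E}
b\in B^{\varepsilon}(x),\qquad \norm{\gamma b+x-z}^2+2\gamma\varepsilon\le e^2. \tag{E}
\end{align}
This is the criterion of \cite{AG}, and it originates in the hybrid proximal extragradient (HPE) method \cite{SS}. Under the \emph{distance criterion} of Rockafellar \cite{Roc} and of Eckstein and Bertsekas \cite{EB}, the call returns only a point $x$ with
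\begin{align}\label{D}
\norm{x-J_{\gamma B}(z)}\le e. \tag{D}
\end{align}
Criterion \eqref{E} implies \eqref{D}. The latter also covers discretization and rounding errors, which come with no certificate. In both cases, the errors may be chosen by an adversary.

\subsection{The main contributions of this work}\label{sub:main}

Suppose that $F$ has a zero within distance $R$ of the initial point. Suppose also that we may make $N$ calls, in any order, with tolerances $\mathbf e=(e_1\le\dots\le e_N)$. Define
\begin{align}\label{eq:Phi}
\Phi(\mathbf e,R):=\min_{1\le n\le N+1}\left(\frac{R^2}{n^2}+\sum_{\ell=1}^{n-1}\frac{e_\ell^2}{\ell(\ell+1)}\right)^{1/2}.
\end{align}
Our main result is that $\Phi$ is the best attainable residual.
\begin{itemize}
\item Under \eqref{E}, Algorithm \ref{alg1} attains $2\Phi$ (Theorem \ref{th:E}).
\item Under \eqref{D}, Algorithm \ref{alg2} attains $N^{o(1)}\Phi$ (Theorem \ref{th:D}).
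\item Under either criterion, no method can guarantee less than $\frac23\Phi$, even if it is randomized and chooses its tolerances adaptively (Theorem \ref{th:low}).
\end{itemize}
Roughly speaking, residual $\rho$ requires $R/\rho$ calls, and \emph{the $\ell$-th most accurate call needs only accuracy $\rho\sqrt\ell$}. Thus the $\OO(1/N)$ rate survives errors of order $N^{-1/2}$ in most calls under \eqref{E}, and of order $N^{-1/2-\kappa}$ for any $\kappa>0$ under \eqref{D}.

We also determine the optimal total work when a call with tolerance $e$ costs $e^{-\alpha}$. For fixed $R$, the orders are as follows. The first two rows result from inserting this cost into the bounds of the cited papers, and $\widetilde\Theta$ hides powers of $\log(1/\rho)$.
\begin{center}
\begin{tabular}{lccc}
\hline
& $0<\alpha<2$ & $\alpha=2$ & $\alpha>2$\\ \hline
\cite{AG}, criterion \eqref{E} & $\OO(\rho^{-2-\alpha})$ & $\OO(\rho^{-4})$ & $\OO(\rho^{-2-\alpha})$\\
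\cite{Lee}, criterion \eqref{D} & $\OO(\rho^{-1-\alpha})$ & $\OO(\rho^{-3})$ & $\OO(\rho^{-1-\alpha})$\\
optimal under \eqref{E} & $\Theta(\rho^{-1-\alpha/2})$ & $\Theta(\rho^{-2}\log^2\frac1\rho)$ & $\Theta(\rho^{-\alpha})$\\
optimal under \eqref{D} & $\widetilde\Theta(\rho^{-1-\alpha/2})$ & $\rho^{-2-o(1)}$ & $\widetilde\Theta(\rho^{-\alpha})$\\ \hline
\end{tabular}
\end{center}
For $\alpha>2$, solving \eqref{eq:mip} therefore costs essentially as much as one resolvent evaluation at the target accuracy. Under \eqref{D}, we show that some unbounded factor in front of $\Phi$ is unavoidable for deterministic methods, but we do not determine its exact size.

\subsection{Most related works}

The classical results \cite{Roc,EB} assume summable errors. Yang et al.\ \cite{Yang} obtain the $\OO(1/k)$ rate for inexact Halpern methods with errors $\OO(k^{-p})$, $p>3/2$. Lee \cite{Lee} proves that the dual Halpern iteration, in any normed space, has residual $\OO(R/N+\sum_\ell e_\ell/\ell)$ under \eqref{D}, where $\ell$ counts the calls backwards from the last one. This is the strongest deterministic bound that we know of. It yields the rate $1/N$ only for errors of order $1/N$.

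Tolerance schedules for given optimization methods are optimized in \cite{MAB,VG}. Barr\'e, Taylor and Bach \cite{BTB} design optimized inexact proximal methods for convex minimization and mention monotone inclusions as future work.

For \emph{unbiased random} errors, which correspond to $\alpha=2$, the complexity $\widetilde\OO(\rho^{-2})$ is due to Chen and Luo \cite{CL}. Yoon and Loizou \cite{YL} obtain it from the dual Halpern iteration with an optimized batch schedule. Randomized multilevel estimators can turn bias into variance, as is done in \cite{PJ} for convex minimization. Our methods use no randomness, and their bounds hold for every admissible sequence of errors.

We borrow several ideas. Algorithm \ref{alg1} combines the dual anchoring of Yoon, Kim, Suh and Ryu \cite{YKSR} with the extragradient correction of \cite{SS}. Algorithm \ref{alg2} nests that correction within the recursive regularization of \cite{AZ,CL}. The lower bound uses a clipped version of the cyclic shift of \cite{PR}, hidden at random in the manner of \cite{CDHS}.

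\section{Preliminaries and background materials}

\subsection{General notation and $\varepsilon$-enlargements}

For $\varepsilon\ge0$, the \emph{$\varepsilon$-enlargement} of $B$ \cite{BIS} is defined by
\[
B^\varepsilon(x):=\{b\in\HH\;|\;\inner{b-b'}{x-x'}\ge-\varepsilon\ \text{ whenever } b'\in B(x')\}.
\]
We assume that \eqref{eq:mip} has a solution. We write $d_0$ for the distance from the initial point $z_0$ to $F^{-1}(0)$, and $R>0$ for an upper bound on $d_0$. The next lemma collects known facts; item (a) is the computation in \cite[Proposition 3.2]{AG}.

\begin{lemma}\label{lm:basic}
The following hold:
\begin{itemize}
\item[\emph{(a)}] Let $b\in B^\varepsilon(x)$, $y:=J_{\gamma A}(x-\gamma b)$, $v:=x-y$ and $\widetilde z:=y+\gamma b$. Then
\[
\inner{F(z)-v}{z-F(z)-\widetilde z}\ge-\gamma\varepsilon\qquad\forall z\in\HH.
\]
\item[\emph{(b)}] $\inner{F(z)-F(z')}{z-z'}\ge\norm{F(z)-F(z')}^2$ for all $z,z'$. In particular, $F$ is monotone and $1$-Lipschitz continuous.
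\item[\emph{(c)}] Criterion \eqref{E} implies \eqref{D}. If \eqref{D} holds, then
\[
\widetilde F(z;e):=x-J_{\gamma A}(2x-z)\quad\text{satisfies}\quad\norm{\widetilde F(z;e)-F(z)}\le e.
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $a:=(x-\gamma b-y)/\gamma\in A(y)$. Let $(x',b',y',a')$ be the corresponding exact quantities at $z$, so that $F(z)=x'-y'$ and $z-F(z)=y'+\gamma b'$. Write $\Delta$ for the difference between primed and unprimed quantities. Since $\Delta x-\Delta y=\gamma(\Delta a+\Delta b)$, the inner product in (a) equals
\[
\inner{\Delta x-\Delta y}{\Delta y+\gamma\Delta b}=\gamma\inner{\Delta a}{\Delta y}+\gamma\inner{\Delta b}{\Delta x}\ge-\gamma\varepsilon.
\]
(b) Apply (a) to the exact quantities at $z'$.

(c) With the same notation,
\[
\norm{\gamma b+x-z}^2=\norm{\gamma\Delta b+\Delta x}^2\ge\norm{\Delta x}^2-2\gamma\varepsilon,
\]
which proves the first claim. The second follows from $\widetilde F(z;e)=\frac12z-\frac12(2J_{\gamma A}-I)(2x-z)$ and the nonexpansiveness of $2J_{\gamma A}-I$.
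\end{proof}

\subsection{Methods, budgets and work}

A \emph{method} knows $A$, $\gamma$, $z_0$ and $R$, and learns about $B$ only through calls. It may be randomized, and it may choose points and tolerances as arbitrary measurable functions of earlier answers. It returns a point $z$ after a number of calls that has some finite bound, independent of the dimension. The answers may depend on the whole history.

A method \emph{respects the budget} $\mathbf e=(e_1\le\dots\le e_N)$ if it makes at most $N$ calls and its $\ell$-th smallest tolerance is at least $e_\ell$ for each $\ell$. For $\alpha>0$, its \emph{work} $W_\alpha$ is the sum of $e^{-\alpha}$ over all its calls. For $0<\rho\le R/4$, set
\begin{align}\label{eq:Wstar}
W_\alpha^*(R,\rho):=\rho^{-\alpha}\cdot
\begin{cases}
(R/\rho)^{1-\alpha/2},&0<\alpha<2,\\
\log^2(R/\rho),&\alpha=2,\\
1,&\alpha>2.
\end{cases}
\end{align}
Constants in bounds on the work depend only on $\alpha$.

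\section{An anchored inexact DRS method and its iteration complexity}\label{sec:E}

In this section, the calls satisfy \eqref{E}. The method below makes its least accurate calls first.

\algbox{
\begin{algorithm}\label{alg1}
{\bf An anchored inexact DRS method for (\ref{eq:mip})}
\end{algorithm}
\begin{itemize}
\item[(0)] Given $z_0\in\HH$ and tolerances $e_1\le\dots\le e_N$, set $p_0=z_0$ and $c_0=0$. Perform steps 1--3 for $k=1,\dots,N$.
\item[(1)] Make a call at $w_k:=p_{k-1}+c_{k-1}$ with tolerance $e_{N+1-k}$, obtaining $(x_k,b_k,\varepsilon_k)$.
\item[(2)] Compute
\[
y_k=J_{\gamma A}(x_k-\gamma b_k),\qquad v_k=x_k-y_k,\qquad\widetilde z_k=y_k+\gamma b_k.
\]
\item[(3)] With $\theta_k:=1/(N+3-k)$, set
\[
c_k=(1-\theta_k)c_{k-1}+\theta_kv_k,\qquad p_k=(1-\theta_k)(w_k-v_k)+\theta_k\widetilde z_k.
\]
\end{itemize}
{\bf Output:} $z=p_N+c_N$.
}

\noindent{\bf Remarks.}
\begin{enumerate}
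\item Steps 1 and 2 are those of \cite[Algorithm 3]{AG}, and $w_k-v_k$ is the extragradient step of that method. There are no null steps.
\item The analysis compares each answer only with the exact value of $F$ at the output. This is why the errors enter through their squares.
\end{enumerate}

\begin{proposition}\label{pr:Q}
Let $z$ be the output of \emph{Algorithm \ref{alg1}}, let $g:=F(z)$ and $\zeta:=z-g$, and define
\[
Q_k:=\norm{g-c_k}^2+\frac{2}{N+2-k}\inner{g-c_k}{\zeta-p_k}.
\]
Then, for $k=1,\dots,N$ and $\ell:=N+1-k$,
\[
Q_{k-1}\le Q_k+\frac{e_\ell^2}{(\ell+1)(\ell+2)}.
\]
\end{proposition}
\begin{proof}
Write $\theta:=\theta_k=1/(\ell+2)$ and
\[
u:=v_k-c_{k-1},\quad s:=\widetilde z_k-p_{k-1},\quad G:=g-c_{k-1},\quad Y:=\zeta-p_{k-1}.
\]
By step 3, $g-c_k=G-\theta u$ and $\zeta-p_k=Y-\theta s+(1-\theta)u$. Therefore
\begin{align*}
Q_{k-1}&=\norm G^2+2\theta\inner GY,\\
Q_k&=\norm{G}^2-\theta^2\norm u^2+\frac{2\theta}{1-\theta}\inner{G-\theta u}{Y-\theta s}.
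\end{align*}
Substituting the identity
\[
\inner{G-\theta u}{Y-\theta s}=(1-\theta)\inner GY+\theta\inner{G-u}{Y-s}-\theta(1-\theta)\inner us,
\]
we obtain
\[
Q_k-Q_{k-1}=\frac{2\theta^2}{1-\theta}\inner{g-v_k}{\zeta-\widetilde z_k}+\theta^2\big(\norm s^2-\norm{u+s}^2\big).
\]
The inner product is at least $-\gamma\varepsilon_k$ by Lemma \ref{lm:basic}(a), and $u+s=\gamma b_k+x_k-w_k$. Hence \eqref{E} gives $Q_{k-1}-Q_k\le\theta^2e_\ell^2/(1-\theta)$, which is the claim.
\end{proof}

\begin{theorem}\emph{{\bf (pointwise iteration complexity of Algorithm \ref{alg1})}}\label{th:E}
The output of \emph{Algorithm \ref{alg1}} satisfies
\begin{align}\label{eq:up}
\norm{F(z)}^2\le\frac{4d_0^2}{(N+2)^2}+2\sum_{\ell=1}^N\frac{e_\ell^2}{(\ell+1)(\ell+2)}.
\end{align}
Moreover:
\begin{itemize}
\item[\emph{(a)}] Let $n$ attain the minimum in \eqref{eq:Phi}. When run with the tolerances $e_1,\dots,e_{n-1}$, the algorithm respects $\mathbf e$ and gives $\norm{F(z)}\le2\Phi(\mathbf e,R)$.
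\item[\emph{(b)}] For $\alpha>0$ and $0<\rho\le R/4$, it gives $\norm{F(z)}\le\rho$ with $\lceil4R/\rho\rceil$ calls and work $\OO(W^*_\alpha(R,\rho))$, for suitable tolerances.
\end{itemize}
\end{theorem}
\begin{proof}
Since $g+\zeta=p_N+c_N$, we have $Q_N=0$. Let $z^*$ be the zero of $F$ nearest to $z_0$. Lemma \ref{lm:basic}(b) gives $\inner g{\zeta-z^*}\ge0$, and so
\[
Q_0\ge\norm g^2-\frac{2d_0\norm g}{N+2}\ge\frac12\norm g^2-\frac{2d_0^2}{(N+2)^2}.
\]
Summing the inequalities of Proposition \ref{pr:Q} proves \eqref{eq:up}. Item (a) is \eqref{eq:up} with $n-1$ in place of $N$.

For (b), take
\[
N=\Big\lceil\frac{4R}\rho\Big\rceil,\qquad\Sigma:=\sum_{\ell=1}^N\ell^{-2\alpha/(\alpha+2)},\qquad e_\ell=\frac{\rho\,\ell^{2/(\alpha+2)}}{2\sqrt\Sigma}.
\]
Then $\sum_\ell e_\ell^2/\ell^2=\rho^2/4$, so \eqref{eq:up} gives $\norm{F(z)}\le\rho$. The work equals $(2/\rho)^\alpha\Sigma^{1+\alpha/2}$. In the three cases of \eqref{eq:Wstar}, $\Sigma$ has order $N^{(2-\alpha)/(2+\alpha)}$, $\log N$ and $1$, respectively.
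\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item For $e_\ell=R\,\ell^{3/4}N^{-5/4}$, the bound \eqref{eq:up} gives $\norm{F(z)}\le3R/N$. At least half of these tolerances exceed $R/(2\sqrt N)$, and their sum has order $R\sqrt N$.
\item Let $B$ be the normal cone of a compact convex set $X$ of diameter $D$. A point $x\in X$ with $\max_{x'\in X}\inner{z-x}{x'-x}\le e^2/2$ satisfies \eqref{E} with $b=(z-x)/\gamma$. The Frank--Wolfe method finds such a point in $\OO(1+D^2/e^2)$ steps \cite[Theorem 2]{Jaggi}. Thus, for arbitrary $A$, residual $\rho$ is reached with $\OO(R/\rho)$ resolvents of $A$ and $\OO(R/\rho+D^2\rho^{-2}\log^2(R/\rho))$ linear minimizations over $X$.
\end{enumerate}

\section{A multilevel inexact DRS method and its iteration complexity}\label{sec:D}

In this section, the calls satisfy only \eqref{D}, so we have the values $\widetilde F(z;e)$ of Lemma \ref{lm:basic}(c). Proposition \ref{pr:Q} no longer applies, because an error can now be multiplied by the distance to the output. The remedy is to use inaccurate calls only to \emph{locate} a point. One more accurate call at that point then supplies an extragradient step, and this scheme is applied recursively.

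\subsection{Solving the regularized subproblems}

Let $\lambda_j:=2^{j-1}$ for $j\ge0$. We define two procedures for the equation
\begin{align}\label{eq:reg}
\lambda_jF(y)+y-x=0,
\end{align}
which has a unique solution $\overline y$. Each takes the center $x$, a starting point $u$ and an accuracy $\delta>0$. The first reduces the distance to $\overline y$, and the second reduces the residual of \eqref{eq:reg}.

\algbox{
\begin{algorithm}\label{alg2}
{\bf A multilevel inexact DRS method for (\ref{eq:mip})}
\end{algorithm}
{\bf Input:} $z_0\in\HH$, $\delta>0$, an integer $J\ge0$, integers $i(j)\in\{1,\dots,j\}$ for $1\le j\le J$, and weights $\pi_0,\dots,\pi_J>0$ with sum at most $1$.
\begin{itemize}
\item[(1)] $\DIST_0(x,u,\delta)$: repeat $u\leftarrow x-\frac12\widetilde F(u;\delta/2)$ four times, and return $u$.
\item[(2)] $\DIST_j(x,u,\delta)$ for $j\ge1$: with $m:=2^{i(j)}$, repeat $6m$ times
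\begin{align*}
x'&\leftarrow u+(x-u)/m,\\
y&\leftarrow\RES_{j-i(j)}\big(x',u,\sqrt m\,\delta/4\big),\\
u&\leftarrow x'-(\lambda_j/m)\,\widetilde F(y;\delta/4),
\end{align*}
and return $u$.
\item[(3)] $\RES_j(x,u,\delta)$ for $j\ge0$: set $x_0=x$ and $u_0=u$. For $s=0,\dots,j$, compute
\[
u_{s+1}=\DIST_{j-s}(x_s,u_s,\pi_s\delta/4),\qquad x_{s+1}=(x_s+u_{s+1})/2,
\]
and return $u_{j+1}$.
\end{itemize}
{\bf Output:} $z=\RES_J(z_0,z_0,\delta)$.
}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The recursion terminates because $i(j)\ge1$. All tolerances are fixed in advance, and no error is ever estimated.
\item The gain comes from step 2, where the accuracy passed to the next level is relaxed by a factor of order $\sqrt m$.
\item We use only that $F$ is monotone and $1$-Lipschitz continuous. The results therefore apply to any such equation. They also allow $J_{\gamma A}$ to be inexact, since its error simply adds to that of $\widetilde F$.
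\end{enumerate}

\begin{proposition}\label{pr:rec}
Let $\overline y$ solve \eqref{eq:reg}. Then:
\begin{itemize}
\item[\emph{(a)}] $u'=\DIST_j(x,u,\delta)$ satisfies $\norm{u'-\overline y}\le\frac1{16}\norm{u-\overline y}+\lambda_j\delta$.
\item[\emph{(b)}] $y=\RES_j(x,u,\delta)$ satisfies $\norm{\lambda_jF(y)+y-x}\le\frac14\norm{u-\overline y}+\lambda_j\delta$.
\end{itemize}
As a consequence, the output of \emph{Algorithm \ref{alg2}} satisfies
\begin{align}\label{eq:top}
\norm{F(z)}\le3\cdot2^{-J}d_0+2\delta.
\end{align}
\end{proposition}
\begin{proof}
We use induction on $j$, proving (a) before (b). Write $\lambda:=\lambda_j$. By monotonicity, the distance from any point to the solution of an equation of the form \eqref{eq:reg} is at most its residual in that equation.

(a) For $j=0$, each step halves the distance to $\overline y$, up to an error $\delta/4$. The claim follows.

For $j\ge1$, consider one pass of step 2 and put
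\begin{gather*}
D:=\norm{u-\overline y},\qquad\Delta:=(1-1/m)(u-\overline y),\\
f:=\frac\lambda m\big(F(y)-F(\overline y)\big),\qquad r:=\frac\lambda mF(y)+y-x'.
\end{gather*}
Since $\lambda F(\overline y)=x-\overline y$, we have
\[
x'-\frac\lambda mF(y)-\overline y=\Delta-f=y-\overline y-r.
\]
Together with $\inner f{y-\overline y}\ge0$, this gives
\begin{align}\label{eq:hpe}
\norm{\Delta-f}^2\le\norm\Delta^2+\norm r^2-\norm{f-r}^2.
\end{align}
It also gives $f-r=(u-y)-(u-\overline y)/m$.

The exact solution of the inner equation is within $\norm r$ of $y$. Hence (b) at level $j-i(j)$ yields
\[
\norm r\le\frac14\big(\norm{u-y}+\norm r\big)+\frac{\lambda\delta}{4\sqrt m}.
\]
It follows that $3\norm r\le\norm{f-r}+D/m+\lambda\delta/\sqrt m$, and so
\[
3\norm r^2\le\norm{f-r}^2+\frac{D^2}{m^2}+\frac{\lambda^2\delta^2}m.
\]
Inserting this in \eqref{eq:hpe} and using $m\ge2$, we find
\[
\norm{\Delta-f}^2\le\Big(1-\frac4{3m}\Big)D^2+\frac{\lambda^2\delta^2}{3m}.
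\]
The new distance $D_+$ to $\overline y$ is at most $\norm{\Delta-f}+\lambda\delta/(4m)$. Therefore
\[
D_+^2\le\Big(1+\frac1{3m}\Big)\norm{\Delta-f}^2+(1+3m)\frac{\lambda^2\delta^2}{16m^2}\le\Big(1-\frac1m\Big)D^2+\frac{\lambda^2\delta^2}m.
\]
After $6m$ passes we obtain (a), because $\exp(-3)<1/16$.

(b) Let $\mu_s:=2^s/\lambda$ and $G_s(w):=F(w)+\mu_s(w-x_s)$. Let $\overline y_s$ be the zero of $G_s$, and put $D_s:=\norm{u_{s+1}-\overline y_s}$. For $s<j$ we have
\begin{align}\label{eq:G}
G_{s+1}(w)=G_s(w)+\mu_s(w-u_{s+1}).
\end{align}
The monotonicity of $G_s$ then gives $\inner{u_{s+1}-\overline y_{s+1}}{\overline y_{s+1}-\overline y_s}\ge0$, so that
\begin{align}\label{eq:move}
\norm{u_{s+1}-\overline y_{s+1}}\le D_s,\qquad\norm{\overline y_{s+1}-\overline y_s}\le D_s.
\end{align}
By (a) and \eqref{eq:move},
\[
\mu_0D_0\le\frac{\norm{u-\overline y}}{16\lambda}+\frac{\pi_0\delta}4,\qquad\mu_sD_s\le\frac18\mu_{s-1}D_{s-1}+\frac{\pi_s\delta}4\quad(1\le s\le j).
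\]
Summing these inequalities, we get
\[
\sum_{s=0}^j\mu_sD_s\le\frac87\left(\frac{\norm{u-\overline y}}{16\lambda}+\frac\delta4\right).
\]
For $y=u_{j+1}$, \eqref{eq:move} shows that $\norm{y-u_{s+1}}\le\sum_{t=s}^jD_t$. Also, $\norm{G_j(y)}\le(1+\mu_j)D_j\le2\mu_jD_j$, since $\mu_j=2$. Using \eqref{eq:G}, we conclude that
\[
\norm{G_0(y)}\le2\mu_jD_j+\sum_{s<j}\mu_s\sum_{t=s}^jD_t\le3\sum_{t=0}^j\mu_tD_t\le\frac{\norm{u-\overline y}}{4\lambda}+\delta.
\]
This is (b).

Finally, take $j=J$ and $x=u=z_0$. For any zero $z^*$ of $F$, monotonicity gives $\inner{z_0-\overline y}{\overline y-z^*}\ge0$. Hence $\norm{z_0-\overline y}\le d_0$. With $r:=\lambda F(z)+z-z_0$, we obtain
\[
\lambda\norm{F(z)}\le\norm r+\norm{z-z_0}\le2\norm r+d_0\le\tfrac32d_0+2\lambda\delta,
\]
which is \eqref{eq:top}.
\end{proof}

\subsection{The complexity of the multilevel method}

\begin{proposition}\label{pr:count}
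Let $N_J$ be the number of calls made by \emph{Algorithm \ref{alg2}}.
\begin{itemize}
\item[\emph{(a)}] Let $I\ge1$ be an integer, $i(j)=\min\{j,I\}$ and $\pi_s=1/(J+1)$. With $t:=\lceil J/I\rceil$ and $K:=1536(J+1)^3$,
\[
2^J\le N_J\le4\cdot24^t\,2^J,\qquad W_2\le2(K+2^I)K^t\delta^{-2}.
\]
\item[\emph{(b)}] For each $\alpha>0$ with $\alpha\ne2$, there are a constant $C$ and a choice of $i(\cdot)$ and $\pi$ such that
\[
W_\alpha\le C(J+1)^C\,2^{J\max\{0,1-\alpha/2\}}\delta^{-\alpha}.
\]
\end{itemize}
\end{proposition}
\begin{proof}
See Subsection \ref{sub:count}.
\end{proof}

Below, $\mathcal E(s)$ stands for a factor $\exp\big(\OO(\sqrt{\log s\,\log\log s})\big)=s^{o(1)}$, as $s\to\infty$.

\begin{theorem}\emph{{\bf (pointwise iteration complexity of Algorithm \ref{alg2})}}\label{th:D}
Under criterion \eqref{D}, the following hold:
\begin{itemize}
\item[\emph{(a)}] For every budget $\mathbf e$ of $N$ calls, a deterministic method respects $\mathbf e$ and gives $\norm{F(z)}\le\mathcal E(N)\,\Phi(\mathbf e,R)$.
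\item[\emph{(b)}] For $0<\rho\le R/4$, \emph{Algorithm \ref{alg2}} gives $\norm{F(z)}\le\rho$ with work at most $W^*_\alpha(R,\rho)\log^{\OO(1)}(R/\rho)$ if $\alpha\ne2$, and at most $\rho^{-2}\mathcal E(R/\rho)$ if $\alpha=2$.
\item[\emph{(c)}] Fix an integer $q\ge1$. \emph{Algorithm \ref{alg2}} can be tuned to make $N=\Theta(2^J)$ calls and give $\norm{F(z)}=\OO(R/N)$, while all but $o(N)$ of its tolerances exceed $RN^{-1/2-1/q}$. The constants depend only on $q$.
\end{itemize}
\end{theorem}
\begin{proof}
Proposition \ref{pr:count}(a), with $I=\lceil\sqrt{(J+1)\log(J+2)}\,\rceil$, gives
\begin{align}\label{eq:sub}
2^{-J}N_J\le\mathcal E(2^J),\qquad\delta^2W_2\le\mathcal E(2^J).
\end{align}

(a) Let $\Lambda=\mathcal E(N)$, $\Lambda\ge1$, bound both quantities in \eqref{eq:sub} whenever $2^J\le N+1$. Let $n$ attain the minimum in \eqref{eq:Phi}. Then $R\le n\Phi$. Since $\Phi^2\ge e_\ell^2(1/\ell-1/n)$ for $\ell<n$, we also have
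\begin{align}\label{eq:profile}
e_\ell^2\le2\ell\,\Phi^2\qquad\text{for }\ell\le n/2.
\end{align}
If $n<2\Lambda$, return $z_0$, whose residual is at most $R\le2\Lambda\Phi$.

Otherwise, run Algorithm \ref{alg2} with $\delta=\sqrt{2\Lambda}\,\Phi$ and the largest $J$ such that $2^J\Lambda\le n/2$. It makes at most $n/2$ calls. If $e$ is its $\ell$-th smallest tolerance, then $\ell e^{-2}\le W_2\le\Lambda\delta^{-2}$, that is, $e^2\ge2\ell\Phi^2$. By \eqref{eq:profile}, the budget is respected. Since $2^J>n/(4\Lambda)$, \eqref{eq:top} gives $\norm{F(z)}\le15\Lambda\Phi$.

(b) Take $J=\lceil\log_2(6R/\rho)\rceil$ and $\delta=\rho/4$, and use \eqref{eq:top}, \eqref{eq:sub} and Proposition \ref{pr:count}(b).

(c) Take $I=\lceil J/q\rceil$ and $\delta=2^{-J}R$ in Proposition \ref{pr:count}(a). Then $N=\Theta(2^J)$, the residual is at most $5\cdot2^{-J}R$, and $W_2\le R^{-2}N^{2+1/q+o(1)}$. The number of tolerances not exceeding $e:=RN^{-1/2-1/q}$ is at most $e^2W_2\le N^{1-1/q+o(1)}$.
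\end{proof}

\subsection{Proof of Proposition \ref{pr:count}}\label{sub:count}

By homogeneity, the work of $\DIST_j$ and of $\RES_j$ has the form $\mathsf d_j\delta^{-\alpha}$ and $\mathsf r_j\delta^{-\alpha}$, respectively. The case $\alpha=0$ counts the calls. We have $\mathsf d_0=2^{\alpha+2}$ and, with $m=2^{i(j)}$,
\begin{align}\label{eq:cost}
\mathsf d_j=6\cdot4^\alpha\big(m^{1-\alpha/2}\mathsf r_{j-i(j)}+m\big)\quad(j\ge1),\qquad\mathsf r_j=4^\alpha\sum_{s=0}^j\pi_s^{-\alpha}\mathsf d_{j-s}.
\end{align}

\emph{The case $\alpha=0$.} Use the parameters of (a) and let $\omega_j:=\max_{s\le j}2^{-s}\mathsf r_s$. Then $\omega_0=4$, and \eqref{eq:cost} gives $\omega_j\le24\,\omega_{j-i(j)}$ and $\mathsf r_j\ge m\,\mathsf r_{j-i(j)}$ for $j\ge1$. The bounds on $N_J$ follow.

\emph{The case $\alpha\ge2$.} Use the same parameters, and let
\[
M:=2^I,\qquad K:=6\cdot16^\alpha(J+1)^{1+\alpha},\qquad\omega_j:=\max_{s\le j}\mathsf r_s.
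\]
Then $\mathsf r_0\le K$, and \eqref{eq:cost} gives
\[
\omega_j\le K(K+M)\quad(j\le I),\qquad\omega_j\le K\big(M^{1-\alpha/2}\omega_{j-I}+K+M\big)\quad(j>I).
\]
For $\alpha=2$, this yields $\mathsf r_J\le2(K+M)K^t$, which completes (a). For $\alpha>2$, take the least $I$ with $KM^{1-\alpha/2}\le1/2$. Then $\mathsf r_J\le2K(K+M)$, which is bounded by a polynomial in $J$.

\emph{The case $0<\alpha<2$.} Let $\nu:=1-\alpha/2$ and $q:=2^{-\nu/4}$, and take
\[
i(j)=\lceil\nu j\rceil,\qquad\pi_s=(1-q)q^s,\qquad\omega_j:=\max_{s\le j}2^{-\nu s}\mathsf r_s\ge1.
\]
Since $j-i(j)=\lfloor\alpha j/2\rfloor$ and $m\le2^{\nu j+1}$, \eqref{eq:cost} gives
\[
2^{-\nu j}\mathsf d_j\le6\cdot4^\alpha\big(\omega_{\lfloor\alpha j/2\rfloor}+2\big).
\]
Moreover, $\sum_s\pi_s^{-\alpha}2^{-\nu s}$ converges, because $q^{-\alpha}2^{-\nu}\le2^{-\nu/2}$. Hence $\omega_j\le C'\omega_{\lfloor\alpha j/2\rfloor}$ for some $C'$ depending only on $\alpha$. Iterating $\OO(\log(J+2))$ times proves (b). \qed

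\section{Lower complexity bounds}

We now show that the preceding bounds cannot be improved, apart from the stated factors. It suffices to consider answers satisfying \eqref{E}, since these also satisfy \eqref{D}.

\subsection{The optimal residual and the optimal work}

The hard instance consists of chains of lengths $1,\dots,n$. Advancing one step along chain $\ell$ requires a call whose tolerance is below a threshold depending on $\ell$. Until the end of that chain is reached, it contributes to the residual.

\begin{proposition}\label{pr:hard}
Let $h_1,\dots,h_n\ge0$ satisfy $\sum_\ell\ell h_\ell\le R^2$, and put $H_\ell:=h_1+\dots+h_\ell$. For a run of a method, define
\[
\mathcal P:=\{\ell\le n\;|\;\text{at least $\ell$ calls have tolerance $e$ with $e^2<2H_\ell$}\}.
\]
For every method, there exist a finite-dimensional instance with $d_0\le R$ and a rule for answering the calls according to \eqref{E} such that, with probability at least $9/10$, the output satisfies
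\[
\norm{F(z)}^2\ge\frac9{10}\sum_{\ell\le n,\ \ell\notin\mathcal P}\frac{h_\ell}\ell.
\]
In this instance, $A$ is the normal cone of a subspace and $B$ is Lipschitz continuous.
\end{proposition}
\begin{proof}
See Subsection \ref{sub:hard}.
\end{proof}

\begin{theorem}\emph{{\bf (lower bounds for all methods)}}\label{th:low}
Under \eqref{E} or \eqref{D}, the following hold:
\begin{itemize}
\item[\emph{(a)}] For every method that respects $\mathbf e$, there are an instance with $d_0\le R$ and admissible answers such that $\norm{F(z)}\ge\frac23\Phi(\mathbf e,R)$ with probability at least $9/10$.
\item[\emph{(b)}] Let $0<\rho\le R/4$. Suppose that, for all instances with $d_0\le R$ and all admissible answers, a method attains residual at most $\rho$ with work at most $W$, with probability at least $1/2$. Then $W=\Omega(W_\alpha^*(R,\rho))$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Set $e_0:=0$ and $h_\ell:=(e_\ell^2-e_{\ell-1}^2)/2$ for $1\le\ell\le N$. Let $n\le N+1$ be the largest index with $\sum_{\ell<n}\ell h_\ell\le R^2$. Keep $h_1,\dots,h_{n-1}$, and redefine $h_n$ so that $\sum_{\ell\le n}\ell h_\ell=R^2$.

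Then $2H_\ell=e_\ell^2$ for $\ell<n$. If $n\le N$, the maximality of $n$ gives $2H_n\le e_n^2$. The method makes fewer than $\ell$ calls with tolerance below $e_\ell$, and fewer than $N+1$ calls in all. Hence $\mathcal P=\emptyset$. Finally,
\begin{align*}
\sum_{\ell\le n}\frac{h_\ell}\ell&=\frac{R^2}{n^2}+\sum_{\ell<n}h_\ell\Big(\frac1\ell-\frac\ell{n^2}\Big)\ge\frac{R^2}{n^2}+\sum_{\ell<n}h_\ell\Big(\frac1\ell-\frac1n\Big)\\
&=\frac{R^2}{n^2}+\sum_{\ell<n}\frac{H_\ell}{\ell(\ell+1)}\ge\frac{\Phi^2}2.
\end{align*}
Since $9/20\ge4/9$, the claim follows from Proposition \ref{pr:hard}.

(b) Let $n:=\lfloor R/(2\rho)\rfloor$. For each choice of the $h_\ell$ below, some run both succeeds and satisfies the inequality of Proposition \ref{pr:hard}. We consider such a run.

If $\alpha<2$, take $h_n=R^2/n$ and all other $h_\ell=0$. Since $h_n/n\ge4\rho^2$, we must have $n\in\mathcal P$. Thus $W\ge n(2R^2/n)^{-\alpha/2}$.

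If $\alpha>2$, take $h_1=4\rho^2$ and all other $h_\ell=0$. Then $1\in\mathcal P$, and so $W\ge(8\rho^2)^{-\alpha/2}$.

If $\alpha=2$, let $\Sigma:=\sum_{\ell\le n}1/\ell$ and $h_\ell\equiv h:=4\rho^2/\Sigma$. Then $\sum_\ell\ell h\le R^2$, and success forces $\sum_{\ell\in\mathcal P}1/\ell\ge\Sigma/2$. For $\ell\in\mathcal P$, the $\ell$-th smallest tolerance has square less than $2\ell h$. Therefore
\[
W\ge\sum_{\ell\in\mathcal P}\frac1{2\ell h}\ge\frac{\Sigma^2}{16\rho^2}.
\]
In each case, the bound has the order of \eqref{eq:Wstar}.
\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item By (a) and \eqref{eq:profile}, a budget that guarantees residual $\rho$ must have $e_\ell\le\frac32\rho\sqrt{2\ell}$ for all $\ell\le R/(3\rho)$. Thus the rate $\OO(R/N)$ requires a fixed fraction of the calls to have tolerance $\OO(R/\sqrt N)$.
\item The factor $\mathcal E(N)$ in Theorem \ref{th:D}(a) cannot be replaced by a constant. For large $N$, let $e=R/\sqrt N$ and $L=\lfloor\frac12\log_2N\rfloor-1$. Take $L$ tolerances equal to $e/\sqrt{L+1}$ and the others equal to $e$, so that $\Phi=\OO(e/\sqrt{\log N})$.

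On $\R$, let $A=0$, and let $F(z)$ be $z-t$ clipped to $[-e,e]$, with $t\in[-R,R]$ unknown. Here $I-F$ is nondecreasing and $1$-Lipschitz, hence a resolvent. Under \eqref{D}, calls with tolerance at least $e$ can be answered by $x=z$. Each other call can be answered so that the length of the interval of possible $t$, plus $2e$, at most halves. The final interval has length at least $2e$. Hence every deterministic method has residual at least $e$ for some $t$.
\end{enumerate}

\subsection{Proof of Proposition \ref{pr:hard}}\label{sub:hard}

Dividing $A$ and $B$ by $\gamma$ reduces the proof to the case $\gamma=1$. We take $z_0=0$ and discard the indices $\ell$ with $h_\ell=0$. Fix $\eta>0$ such that $\ell\eta\le\sqrt{h_\ell}/20$ for the remaining ones, and put
\[
\beta_\ell:=2\sqrt{h_\ell}-\ell\eta,\qquad\phi_\ell(t):=\min\{\max\{t-\eta,0\},\beta_\ell\}.
\]

\emph{The instance.} Assign the labels $(\ell,j)$, $1\le j\le\ell$, to distinct coordinates of $\R^M$, where $M$ is large. Define $T_0:\R^M\to\R^M$ by
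\[
(T_0q)_{\ell,1}=\beta_\ell-\phi_\ell(q_{\ell,\ell}),\qquad(T_0q)_{\ell,j+1}=\phi_\ell(q_{\ell,j})\quad(j<\ell),
\]
with zeros in the unlabeled coordinates. This map is nonexpansive. Its entries in chain $\ell$ lie in $[0,\beta_\ell]$, so its range lies in the ball of radius $2R$. Let $P$ be the projection onto that ball, and let $T:=T_0P$. The vector $q^*$ with entries $q^*_{\ell,j}=\sqrt{h_\ell}-(j-1)\eta$, and zeros elsewhere, satisfies $\norm{q^*}\le R$ and $Tq^*=q^*$.

On $\HH=\R^M\times\R^M$, let $A$ be the normal cone of the diagonal, and let
\[
B(x',x''):=\big(x',\;x''-T(2x')\big).
\]
Suppose that $p,w\in\R^M$ and $\varepsilon\ge0$ satisfy
\begin{align}\label{eq:fake}
\norm{T\widehat p-w}^2\le\norm{\widehat p-p}^2+4\varepsilon\qquad\forall\widehat p\in\R^M.
\end{align}
Let $x=(p/2,x'')$ and $b=(p/2,x''-w)$. For any $\widehat x=(\widehat p/2,\widehat x'')$,
\begin{align*}
\inner{b-B\widehat x}{x-\widehat x}&=\tfrac14\norm{p-\widehat p}^2+\norm{x''-\widehat x''}^2-\inner{w-T\widehat p}{x''-\widehat x''}\\
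&\ge\tfrac14\norm{p-\widehat p}^2-\tfrac14\norm{w-T\widehat p}^2\ge-\varepsilon.
\end{align*}
With $w=Tp$ and $\varepsilon=0$, this shows that $B$ is monotone. Being continuous, it is maximal monotone. In general, it shows that $b\in B^\varepsilon(x)$. Hence a call at $z=(z',z'')$ with tolerance $e$ may be answered by
\begin{align}\label{eq:answer}
x=\tfrac12(z',z''+w),\qquad b=z-x,\qquad\varepsilon=e^2/2,
\end{align}
provided that $w$ satisfies \eqref{eq:fake} with $p=z'$. The exact resolvent corresponds to $w=Tz'$, which gives
\begin{align}\label{eq:Fhard}
F(z)=\tfrac12(z'-Tz',\,z'').
\end{align}
In particular, $F(q^*,0)=0$ and $d_0\le R$.

\emph{The answers.} Initially, all labels are \emph{hidden}. Call a point $z$ \emph{lucky} if $q:=Pz'$ has an entry larger than $\eta$ at a hidden label. At a call with tolerance $e$, proceed as follows.
\begin{itemize}
\item[(i)] In each chain $\ell$ with $e^2<2H_\ell$, reveal the first hidden label, if there is one.
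\item[(ii)] Set the entries of $q$ at the labels still hidden to zero, apply $T_0$, and set the entries at those labels to zero again. Use the result as $w$ in \eqref{eq:answer}.
\end{itemize}
If $z$ was lucky before step (i), use $w=Tz'$ instead.

We check that these answers are admissible. If $z$ is not lucky, then $\phi_\ell$ vanishes on the entries of $q$ at all labels that were hidden before the call. Thus $w$ agrees with $Tz'$, except for at most one entry in each chain with $2H_\ell\le e^2$, where $w$ is zero. All entries of $T\widehat p$ in chain $\ell$ lie in $[0,\beta_\ell]$. Therefore
\[
\norm{T\widehat p-w}^2\le\norm{T\widehat p-Tz'}^2+\sum_{\ell:\,2H_\ell\le e^2}4h_\ell\le\norm{\widehat p-z'}^2+2e^2.
\]
This is \eqref{eq:fake} with $\varepsilon=e^2/2$.

\emph{Lucky points are unlikely.} Choose the assignment of labels uniformly at random, and let $N$ bound the number of calls. Consider the auxiliary run in which rule (ii) is always used. Its history depends only on the randomness of the method and on the positions of the revealed labels. Conditionally on these, each hidden label is uniformly distributed among at least $M-n^2$ coordinates.

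A vector of norm at most $2R$ has at most $4R^2/\eta^2$ entries larger than $\eta$. Hence the probability that some call, or the output, is lucky is at most
\[
\frac{4(N+1)n^2R^2}{\eta^2(M-n^2)}.
\]
This is at most $1/10$ for large $M$. In the absence of lucky points, the auxiliary and actual runs coincide. By averaging, there is a fixed assignment for which, with probability at least $9/10$, no lucky point occurs.

\emph{The residual.} In that event, let $z$ be the output, let $q=Pz'$, and let $\ell\notin\mathcal P$. The label $(\ell,\ell)$ is still hidden, so $\phi_\ell(q_{\ell,\ell})=0$. Put $t_j:=(T_0q)_{\ell,j}$ for $j\le\ell$, and $t_{\ell+1}:=0$. Then $t_1=\beta_\ell$ and $t_{j+1}=\phi_\ell(q_{\ell,j})$ for all $j\le\ell$. Since $\phi_\ell$ is $1$-Lipschitz and $\phi_\ell(t_j)\ge t_j-\eta$,
\[
\sum_{j=1}^\ell|q_{\ell,j}-t_j|\ge\sum_{j=1}^\ell(t_j-\eta-t_{j+1})=\beta_\ell-\ell\eta\ge1.9\sqrt{h_\ell}.
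\]
By the Cauchy--Schwarz inequality, chain $\ell$ contributes at least $3.6\,h_\ell/\ell$ to $\norm{q-T_0q}^2$. Finally, $\norm{z'-Tz'}\ge\norm{q-T_0q}$, because $P$ is nonexpansive and fixes $Tz'$. The proposition now follows from \eqref{eq:Fhard}. \qed

\end{document}
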